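\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

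\title{Simplicity of the automorphism groups of Hrushovski constructions via expansions by constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C15, 20B27, 20E32, 03C45}
\keywords{automorphism group, simple group, Hrushovski construction, pseudoplane, independence relation}

\begin{document}

\begin{abstract}
We prove that Hrushovski's stable $\omega$-categorical pseudoplane has a simple automorphism group, answering a question of Evans, Ghadernezhad and Tent. The proof applies to a wide class of generic hypergraphs defined by a predimension, whether the weights are rational or irrational. It covers the generic Shelah--Spencer graphs, and it removes the monodimensionality hypothesis from the known results on $\omega$-categorical constructions with rational weights. We also find the normal subgroups of the stabilisers of finite sets. Our approach resembles the expansion method of Bernert, Sullivan, Winkel and Yang: for each type we name finitely many constants, over which the type has an extension of very small dimension, and then we transfer an estimate from this expansion back to the original structure.
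\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's amalgamation method builds a countable structure from a class of finite hypergraphs whose sparsity is measured by a \emph{predimension}. When the predimension has an irrational weight, the method produces the stable $\omega$-categorical pseudoplane that refuted Lachlan's conjecture (\cite{Hru88}). It also produces a model of the almost sure theory of the random graphs $G(n,n^{-\alpha})$ (\cite{SS88}, \cite{BS97}). See \cite{Wag94} and \cite{BS96} for background. Simplicity of the automorphism group has been proved for several constructions with rational weights. In this paper we prove it for irrational weights, by an argument that treats the rational case at the same time.

\subsection{Background}

\subsubsection*{The structures}

Fix a non-empty finite set of relation symbols. Each symbol $R$ has an arity $r_R\geq 2$ and a real \emph{weight} $\alpha_R$ with $0\leq \alpha_R<r_R-1$. A \emph{hypergraph} is a set of vertices together with, for each $R$, a family of $r_R$-element subsets called \emph{$R$-edges}. Subsets always carry the induced structure. For a finite hypergraph $A$ with $e_R(A)$ many $R$-edges, put
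\[
\delta(A)=|A|-\sum_R\alpha_R\,e_R(A).
\]
For finite $A\sub B$ we write $A\leq B$, and say that $A$ is \emph{closed in} $B$, if $\delta(Y)>\delta(A)$ whenever $A\subsetneq Y\sub B$. We call $B\cup C$ the \emph{free amalgam} of $B$ and $C$ over $A$ if $B\cap C=A$ and each edge of $B\cup C$ lies in $B$ or in $C$. To \emph{attach a pendant edge} at a vertex $x$ is to add $r_R-1$ new vertices and one new $R$-edge, consisting of these vertices and $x$.

\begin{defn}\label{d: class}
A \emph{Hrushovski class} is a class $\K$ of finite hypergraphs which contains the one-vertex hypergraph, is closed under isomorphisms and substructures, and satisfies the following:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $\delta(A)>0$ for all non-empty $A\in\K$;
\item\label{K2} if $B,C\in\K$ with $A\leq B$ and $A\leq C$, then the free amalgam of $B$ and $C$ over $A$ is in $\K$;
\item\label{K3} $\K$ is closed under attaching pendant edges.
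\end{enumerate}
The \emph{generic structure} of $\K$ is the unique countable hypergraph $M$ with the following two properties. It is the union of a chain $A_0\leq A_1\leq\cdots$ from $\K$. Whenever $A\sub M$ is closed and $A\leq B\in\K$, there is an embedding $B\to M$ over $A$ with closed image. Here a \emph{closed} subset of $M$ is a finite set that is closed in each of its finite supersets.
\end{defn}

\begin{eg}\label{e: examples}\hfill
\begin{enumerate}[label=(\roman*)]
\item\label{e: SS} The finite hypergraphs all of whose non-empty subsets have positive predimension form a Hrushovski class. For graphs with an irrational weight $\alpha\in(0,1)$, the generic structure is the \emph{generic Shelah--Spencer graph}.
\item\label{e: Mf} Let $f:\N\to\R$ be strictly increasing and unbounded, with $f(0)=0$ and $f(1)=1$. Let $\K_f$ consist of the finite $A$ such that $\delta(Y)\geq f(|Y|)$ for all $Y\sub A$. Call $f$ \emph{good} if $\K_f$ satisfies \ref{K2} and contains a single $R$-edge for each $R$. Every vertex of a member of $\K_f$ is closed, so for good $f$ condition \ref{K3} follows from \ref{K2}. The generic structure $M_f$ is $\omega$-categorical. Hrushovski's stable pseudoplane is a graph $M_f$, for a suitable irrational weight and a suitable $f$ (\cite{Hru88}, \cite{Wag94}).
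\end{enumerate}
\end{eg}

\subsubsection*{Simplicity via stationary independence}

Truss proved that the automorphism group of the Rado graph is simple (\cite{Tru85}). A Baire category argument of Lascar (\cite{Las92}) led to general results of this kind, first for free amalgamation (\cite{MT11}) and then for stationary independence relations (\cite{TZ13}); asymmetric relations are treated in \cite{Li21}. The main theorem of Tent and Ziegler says that an automorphism which \emph{moves maximally} has the whole group as its normal closure. Informally, such an automorphism sends some realisation of each type to an independent position. The work in any given example lies in finding one in each non-trivial normal subgroup.

\subsubsection*{Earlier results on Hrushovski constructions}

Evans, Ghadernezhad and Tent (\cite{EGT16}) extended the Tent--Ziegler theorem to structures with a closure operator, and applied it to Hrushovski constructions with rational weights. Their result on $M_f$ requires $M_f$ to be \emph{monodimensional}: roughly, any non-algebraic type must suffice to generate the whole structure under closure. They verified this for certain functions $f$, and Kikyo and Okabe treated further rational cases (\cite{KO}). See \cite{GT14} for related results on generalised polygons.

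It was left as an open problem in \cite{EGT16} whether Hrushovski's strictly stable $\omega$-categorical structures, where the weight is irrational, can have simple automorphism groups. We know of no earlier simplicity result for an irrational weight.

\subsection{New results: simplicity}

\begin{mainthm}\label{t: A}
Let $M$ be the generic structure of a Hrushovski class, and let $g\in\Aut(M)\setminus\{\id\}$. Then each element of $\Aut(M)$ is a product of $16$ conjugates of $g$ and $g^{-1}$. In particular, $\Aut(M)$ is simple.
\end{mainthm}

The bound depends on neither the weights nor the class. Applying Theorem \ref{t: A} to Example \ref{e: examples} gives:

\begin{mainthm}\label{t: B}
The following structures have simple automorphism groups:
\begin{enumerate}[label=(\roman*)]
\item Hrushovski's stable $\omega$-categorical pseudoplane;
\item more generally, $M_f$ for every good $f$, with rational or irrational weights;
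\item the generic Shelah--Spencer graph, for every irrational $\alpha\in(0,1)$.
\end{enumerate}
\end{mainthm}

\subsection{New results: stabilisers}

For $G=\Aut(M)$ we write $G_{(A)}$ and $G_{\{A\}}$ for the pointwise and setwise stabilisers of $A$. Theorem \ref{t: A} is the case $A=\emp$ of the first part of the following.

\begin{mainthm}\label{t: C}
Let $M$ be the generic structure of a Hrushovski class, let $G=\Aut(M)$ and let $A\sub M$ be closed.
\begin{enumerate}[label=(\roman*)]
\item\label{C1} For each $g\in G\setminus\{\id\}$, every element of $G_{(A)}$ is a product of $16$ conjugates of $g$ and $g^{-1}$ by elements of $G_{(A)}$.
\item\label{C2} Every non-trivial subgroup of $G$ normalised by $G_{(A)}$ contains $G_{(A)}$. In particular, $G_{(A)}$ is simple.
\item\label{C3} Let $G_{(A)}\leq H\leq G_{\{A\}}$, and let $\pi:H\to\Aut(A)$ be restriction. Then the non-trivial normal subgroups of $H$ are precisely the groups $\pi^{-1}(K)$ with $K\trianglelefteq\pi(H)$.
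\end{enumerate}
\end{mainthm}

Part \ref{C3} applies to both stabilisers of an arbitrary finite set, taking $A$ to be its closure.

\subsection{Why are irrational weights harder? The approach: one expansion for each type}

In a relational structure with free amalgamation, it is enough to move a realisation of each type off itself: a commutator then moves maximally. This is the \emph{freeness} of the independence relation (\cite[Lemma 5.1]{TZ13}, \cite[Section 3]{BSWY26}), and it fails for Hrushovski constructions. With an irrational weight there is also no least positive dimension. A tuple and its image can then be disjoint and yet be as close to interalgebraic as one likes. Monodimensionality is no help either: for a single irrational weight, adding independent points of dimension $1$ to a closed set puts nothing else in the closure.

Bernert, Sullivan, Winkel and Yang (\cite{BSWY26}) handle structures that lack a suitable independence relation by passing to an expansion. For hypertournaments they name finitely many points and obtain a free independence relation. For the semigeneric tournament they name a transversal, chosen in general position with respect to its image under a given automorphism. They then carry the information back to the original group. Our argument has a similar outline, with two differences. Our expansion depends on the type under consideration, and the transfer is made by a predimension estimate in place of a group-theoretic argument. Let $g\neq\id$, and let $B$ be the closure of one point over a closed set $A$.
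\begin{itemize}
\item \textbf{Step 1:} Find a finite set $U$ of constants over which the type of $B$ extends to a type of very small positive dimension $\eta$.
\item \textbf{Step 2:} Interpret the constants so that $U\cap gU=\emp$. In the resulting expansion there is no room for $B$ and $gB$ to meet, or to have more than $\eta$ in common. Show that this bound survives when the constants are forgotten, however $U$ and $gU$ are related.
\item \textbf{Step 3:} Remove the error $\eta$ by taking one commutator.
\end{itemize}

\subsection{The structure of the paper}

\begin{itemize}
\item \textbf{Section \ref{s: prelim}: dimension and independence.} We collect standard facts.
\item \textbf{Section \ref{s: TZ}: automorphisms moving maximally.} We prove the form of the Tent--Ziegler theorem that we need. Nothing in this section is new.
\item \textbf{Sections \ref{s: step1}, \ref{s: step2} and \ref{s: step3}: the three steps.} The theorems are deduced at the end of Section \ref{s: step3}.
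\item \textbf{Section \ref{s: qns}: further questions.}
\end{itemize}

\section{Dimension and independence}\label{s: prelim}

From now on $\K$ is a Hrushovski class, $M$ is its generic structure and $G=\Aut(M)$.

\begin{notn}
All subsets of $M$ that we consider are finite. We write $XY$ for $X\cup Y$, and put $\delta(X/Y)=\delta(XY)-\delta(Y)$. A \emph{copy of $B$ over $A$} is a set $tB$ with $t\in G_{(A)}$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Let $\Lambda$ be the subgroup of $\R$ generated by $1$ and the weights; it contains all values of $\delta$. Let
\[
\kappa=\min\bigl(1,\ \min_R\,(r_R-1-\alpha_R)\bigr)>0.
\]
\end{notn}

Counting edges shows that $\delta$ is \emph{submodular}:
\[
\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y),
\]
with equality for free amalgams. Equivalently, $\delta(X/Y)\leq\delta(X/Y')$ whenever $X\cap Y\sub Y'\sub Y$. The following consequences are standard; see \cite{Wag94} or \cite{EGT16}.

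\begin{fact}\label{f: basic}\hfill
\begin{enumerate}[label=(\roman*)]
\item The relation $\leq$ is transitive, and an intersection of closed sets is closed. Each finite $X\sub M$ lies in a least closed set $\cl(X)$.
\item The \emph{dimension} $d(X)=\delta(\cl(X))$ is the minimum of $\delta(Y)$ over finite $Y\supseteq X$.
\item The function $d$ is monotone and submodular. So $d(X/Y)=d(XY)-d(Y)$ does not increase when $Y$ is enlarged.
\item Every isomorphism between closed subsets of $M$ extends to an automorphism of $M$.
\end{enumerate}
\end{fact}

\begin{lem}\label{l: pendant}
Suppose $C$ is obtained from $B$ by successively adding pendant edges and isolated vertices. If $Y\sub C$ and $Y\not\sub B$, then $\delta(Y/Y\cap B)\geq\kappa$. In particular $B\leq C$.
\end{lem}
\begin{proof}
Follow the predimension of the part of $Y$ that has been built so far. A step adding no vertex of $Y$ leaves it unchanged. A step adding $j\geq1$ vertices of $Y$ increases it by $r_R-1-\alpha_R$ if it adds an $R$-edge contained in $Y$, and by $j$ otherwise.
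\end{proof}

\begin{defn}
For $X,Y,Z\sub M$, we write $X\ind_Z Y$ if $\cl(ZX)\cup\cl(ZY)$ is closed and is the free amalgam of $\cl(ZX)$ and $\cl(ZY)$ over $\cl(Z)$.
\end{defn}

\begin{lem}\label{l: SIR}
The relation $\ind$ is $G$-invariant and symmetric, and has the following properties:
\begin{itemize}
\item \emph{(Tr):} $X\ind_Z YY'$ if and only if $X\ind_Z Y$ and $X\ind_{ZY}Y'$;
\item \emph{(Ex):} for all $X,Y,Z$ there is $t\in G_{(\cl(Z))}$ with $tX\ind_Z Y$;
\item \emph{(Sta):} if $A\sub B\cap B'$, all three sets are closed, $B\ind_A Y$ and $B'\ind_A Y$, then each isomorphism $B\to B'$ over $A$ extends to an element of $G_{(\cl(AY))}$;
\item \emph{(Dim):} if $X\ind_Z Y$, then $d(X/ZY)=d(X/Z)$.
\end{itemize}
\end{lem}
\begin{proof}
Invariance and symmetry are clear. Put $A=\cl(Z)$, $B=\cl(ZX)$, $C=\cl(ZY)$ and $C'=\cl(ZYY')$.

For (Tr), suppose that $BC'$ is closed and is a free amalgam over $A$. If $BC\subsetneq V\sub BC'$ then $\delta(V/BC)=\delta(V\cap C'/C)>0$, so $BC$ is closed. Both independence statements follow. The converse is immediate from the definition.

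For (Ex), form the free amalgam of $B$ and $C$ over $A$. It lies in $\K$, and both $B$ and $C$ are closed in it. Embed it in $M$ over $C$ with closed image, and apply Fact \ref{f: basic}(iv). For (Sta), the union of the given isomorphism with the identity on $\cl(AY)$ is an isomorphism of closed sets. Finally, (Dim) is the equality case of submodularity.
\end{proof}

\section{Automorphisms moving maximally}\label{s: TZ}

In this section we fix a closed set $A_0$, put $H=G_{(A_0)}$, and consider only closed sets containing $A_0$. The argument is that of Tent and Ziegler (\cite[Theorem 2.7]{TZ13}), which was adapted to closure operators in \cite{EGT16}. We include it to keep the paper self-contained.

\begin{defn}
We say that $f\in H$ \emph{moves maximally over $A_0$} if, for all closed $A\sub B$, there is a copy $B'$ of $B$ over $A$ with $B'\ind_A fB'$ and $B'\ind_{fA}fB'$.
\end{defn}

This property passes to $f^{-1}$ and to conjugates of $f$ in $H$.

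\begin{lem}\label{l: link}
Suppose $f$ moves maximally over $A_0$. Let $X\sub B$ be closed, and let $Y=fX$.
\begin{enumerate}[label=(\roman*)]
\item\label{push} For each finite $D$ there is $a\in G_{(XY)}$ with $f^aB\ind_{XY}D$.
\item\label{link} Let $\theta:B\to C$ be an isomorphism onto a closed set which agrees with $f$ on $X$. If $B\ind_X C$ and $B\ind_Y C$, then there is $a\in G_{(XY)}$ such that $f^a$ extends $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{push}: Let $B^+=\cl(BY)$. Apply the definition to $\cl(XY)\sub B^+$. After conjugating $f$ by an element of $G_{(XY)}$, we have $fB^+\ind_{XY}B^+$. By (Ex), a further conjugation by an element of $G_{(B^+)}$ gives in addition $fB^+\ind_{B^+}D$. Now use (Tr).

\ref{link}: Take $s\in G_{(X)}$ with $sB\ind_X fsB$ and $sB\ind_Y fsB$. Both $B$ and $sB$ are independent from $Y$ over $X$, so by (Sta) we may assume that $s$ fixes $Y$ pointwise. Replacing $f$ by $f^s$, we have $B\ind_Y fB$. By (Sta), the isomorphism $f\theta^{-1}:C\to fB$ over $Y$ extends to some $t\in G_{(BY)}$. Then $f^t$ extends $\theta$.
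\end{proof}

\begin{prop}\label{p: TZ}
If $f$ moves maximally over $A_0$, then each element of $H$ is a product of $8$ conjugates of $f$ in $H$.
\end{prop}
\begin{proof}
Define $\phi:H^4\to H$ by $\phi(a_1,\dots,a_4)=f^{a_4}f^{a_3}f^{a_2}f^{a_1}$. We claim that the image of every non-empty open set is somewhere dense. Such a set contains some $\prod_i a_iG_{(S)}$ with $S$ closed. Put $f_i=f^{a_i}$; we are free to conjugate each $f_i$ by elements of $G_{(S)}$.

Let $X_2=\cl(f_2S\cup f_3^{-1}S)$, $X_1=f_2^{-1}X_2$ and $X_3=f_3X_2$. Then $S\sub X_1\cap X_3$. By (Ex), after conjugating $f_1$ by an element of $G_{(X_1)}$ and $f_4$ by an element of $G_{(X_3)}$, the sets $X_0=f_1^{-1}X_1$ and $X_4=f_4X_3$ satisfy
\[
X_0\ind_{X_1}X_2,\qquad X_4\ind_{X_3}X_2.
\]
Let $k\in H$ agree with $f_4f_3f_2f_1$ on $X_0$, and let $B_0\supseteq X_0$ be closed. To prove the claim, it suffices to conjugate each $f_i$ by an element of $G_{(X_{i-1}X_i)}$ so that the product agrees with $k$ on $B_0$.

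By Lemma \ref{l: link}\ref{push} we can arrange that $B_1=f_1B_0$ satisfies $B_1\ind_{X_0X_1}X_2$, and hence $B_1\ind_{X_1}X_2$. Likewise we can arrange that $B_3=f_4^{-1}kB_0$ satisfies $B_3\ind_{X_3}X_2$. Take $t\in G_{(X_2)}$ such that $B_2=tf_2B_1$ satisfies $B_2\ind_{X_2}B_1B_3$. By (Tr) we also have $B_1\ind_{X_1}B_2$ and $B_3\ind_{X_3}B_2$. Now apply Lemma \ref{l: link}\ref{link} to $f_2$ and the map $tf_2:B_1\to B_2$, and to $f_3$ and the map $f_4^{-1}k(tf_2f_1)^{-1}:B_2\to B_3$. This proves the claim.

By the claim and the Baire category theorem, $J=\phi(H^4)$ is non-meagre. It is also analytic and invariant under conjugation. The conjugation action of $H$ on itself is topologically transitive. Indeed, let $p:X\to Y$ and $p':X'\to Y'$ be isomorphisms of closed sets over $A_0$. After conjugating $p'$ we have $XY\ind_{A_0}X'Y'$, and then $p\cup p'$ is an isomorphism of closed sets. So $J$ is comeagre by the topological zero-one law (\cite[Theorem 8.46]{Kec95}). For each $k\in H$ the sets $J$ and $kJ^{-1}$ therefore meet, which gives $k\in JJ$.
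\end{proof}

\section{Step 1: constants over which a type is almost algebraic}\label{s: step1}

Extensions of very small predimension are a familiar tool for Shelah--Spencer graphs (see \cite{Las07}). Condition \ref{K3} guarantees only that $\K$ contains trees, so we build our extensions from trees. The ones below are close to Kikyo's \emph{twigs} (\cite{Kik18}), and we borrow his name for them.

\begin{lem}\label{l: twig}
Let $R_1,\dots,R_m$ be a non-empty sequence of relation symbols, and let $\lambda$ be the fractional part of $\alpha_{R_1}+\dots+\alpha_{R_m}$. There is a hypergraph $T$, partitioned into a set $V$ of \emph{inner vertices} and a non-empty set $U$ of \emph{leaves}, with a \emph{root} $x\in V$, such that:
\begin{enumerate}[label=(\roman*)]
\item $T$ is obtained from $\{x\}$ by attaching pendant edges, and every edge contains an inner vertex;
\item $\delta(V/U)=1-\lambda$;
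\item if $\emp\neq Y\sub V$ then $\delta(Y/U)>0$, and if moreover $x\in Y$ then $\delta(Y/U)\geq1-\lambda$.
\end{enumerate}
We call $T$ a \emph{$\lambda$-twig}.
\end{lem}
\begin{proof}
Let $s_j=\alpha_{R_1}+\dots+\alpha_{R_j}$, and let $\lambda_j$ be its fractional part. We construct $T_j$, satisfying (ii) and (iii) for $\lambda_j$, by induction. Let $T_0$ be a single inner vertex.

Given $T_{j-1}$, write $R=R_j$ and $q=\lambda_{j-1}+\alpha_R-\lambda_j$. Then $q$ is an integer with $0\leq q\leq r_R-1$. Attach a pendant $R$-edge $e$ at the root, and declare $q$ of the new vertices to be inner and the others to be leaves. If $q=0$ keep the old root, and otherwise make one of the new inner vertices the root.

Let $Y$ be a non-empty set of inner vertices of $T_j$. If $Y$ contains all inner vertices of $e$, then it contains the old root, and so
\[
\delta(Y/U)\geq(1-\lambda_{j-1})+q-\alpha_R=1-\lambda_j>0,
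\]
with equality in the first step when $Y=V$. Otherwise $e$ is not counted. Then $\delta(Y/U)$ is the sum of the old value for $Y\cap T_{j-1}$ and the number of new vertices in $Y$, which is positive. If in this case $Y$ contains the root of $T_j$, then $q\geq1$ and the root is new, so $\delta(Y/U)\geq1$.

Take $T=T_m$. A hypergraph built from one vertex by pendant edges can be so built from any of its vertices, which gives (i). The number of leaves is $\sum_j(r_{R_j}-1)-\lfloor s_m\rfloor$, and this is positive since $\alpha_R<r_R-1$ for all $R$.
\end{proof}

If some weight is irrational, then there are $\lambda$-twigs with $\lambda>0$ arbitrarily small. Otherwise $\Lambda=\frac1n\Z$ for some $n\geq1$. The weights then generate the finite group $\Lambda/\Z$ as a semigroup, so there is a $\lambda$-twig for each $\lambda\in\Lambda\cap[0,1)$.

\begin{prop}\label{p: constants}
Let $A$ be closed, let $x\in M\setminus A$, and put $B=\cl(A\cup\{x\})$ and $\beta=\delta(B/A)$. Let $\eps>0$. There are $\eta>0$, a hypergraph $C\in\K$ with $B\leq C$, and a set $U\sub C\setminus B$ such that:
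\begin{enumerate}[label=(\alph*)]
\item\label{Ca} $AU\leq C$, no edge of $AU$ meets $U$, and some edge of $C$ meets $U$;
\item\label{Cb} $\delta(C/AU)\leq\eta\leq\delta(Z/A)$ for all non-empty $Z\sub C\setminus A$;
\item\label{Cc} $\delta(Y/Y\cap AU)\geq\beta-\frac12|Y\cap U|$ whenever $B\sub Y\sub C$;
\item\label{Cd} $\eta\leq\eps$ or $\Lambda=\eta\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $0<\beta\leq1$. Let $\gamma>0$ be the least value of $\delta(Z/A)$ for non-empty $Z\sub B\setminus A$. We first choose $\eta$ and a non-empty finite list of twigs.
\begin{itemize}
\item If some weight is irrational, choose $\eta$ with $0<\eta<\min(\eps,\gamma,\kappa,\frac12)$ for which there is an $\eta$-twig. Take $k$ copies of this twig, where $k\eta<\beta\leq(k+1)\eta$. As $\eta<\gamma\leq\beta$, we have $k\geq1$.
\item If $\Lambda=\frac1n\Z$, let $\eta=\frac1n$. Take one $0$-twig and $n\beta-1$ copies of a $\frac1n$-twig. (If $n=1$ then $\beta=1$, and only the $0$-twig is used.)
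\end{itemize}
In both cases \ref{Cd} holds and $\eta\leq\min(\gamma,\kappa)$. We have chosen $\lambda_i$-twigs $T_i=V_i\cup U_i$ with
\[
\lambda_i\leq\tfrac12,\qquad 0<\beta-\sum_i\lambda_i\leq\eta.
\]
Form $C$ from the disjoint union of $B$ and the $T_i$ by identifying every root with $x$, and let $U=\bigcup_iU_i$. Then $C\in\K$ by \ref{K3}, and $B\leq C$ by Lemma \ref{l: pendant}.

\ref{Ca}: The statements about edges follow from Lemma \ref{l: twig}(i). Let $Y\sub C\setminus AU$ be non-empty. If $x\notin Y$, then
\[
\delta(Y/AU)=\delta(Y\cap B/A)+\sum_i\delta(Y\cap V_i/U_i)>0.
\]
If $x\in Y$, then $\delta(Y\cap B/A)\geq d(x/A)=\beta$, and so
\[
\delta(Y/AU)=\delta(Y\cap B/A)+\sum_i\bigl(\delta(Y\cap V_i/U_i)-1\bigr)\geq\beta-\sum_i\lambda_i>0.
\]
Hence $AU\leq C$.

\ref{Cb}: The last display gives $\delta(C/AU)=\beta-\sum_i\lambda_i\leq\eta$. For non-empty $Z\sub C\setminus A$, write
\[
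\delta(Z/A)=\delta(Z\cap B/A)+\delta(AZ/AZ\cap B).
\]
Both terms are non-negative. The first is at least $\gamma$ if $Z$ meets $B$, and the second is at least $\kappa$ if $Z\not\sub B$.

\ref{Cc}: We have $\delta(Y/Y\cap AU)=\beta+\sum_ic_i$, where $c_i=\delta(Y\cap V_i/Y\cap U_i)-1$. In all cases $c_i\geq\delta(Y\cap V_i/U_i)-1\geq-\frac12$. If $Y\cap U_i=\emp$, then $c_i=\delta(Y\cap T_i/\{x\})\geq0$ by Lemma \ref{l: pendant}. At most $|Y\cap U|$ of the sets $U_i$ meet $Y$, so \ref{Cc} follows.
\end{proof}

\section{Step 2: interpreting the constants, and forgetting them}\label{s: step2}

Throughout this section $g\in G\setminus\{\id\}$. Call a set $U$ \emph{free over} a closed set $W$ if $U\cap W=\emp$, the set $WU$ is closed, and no edge of $WU$ meets $U$. In that case every subset of $U$ is free over every closed subset of $W$.

\begin{lem}\label{l: moved point}
For every closed $W$, some point that is free over $W$ is moved by $g$.
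\end{lem}
\begin{proof}
Enlarging $W$, we may assume that it contains a point $v_0$ moved by $g$. Fix a symbol $R$, and take $\ell\geq2$ with $\ell(r_R-1-\alpha_R)>1$. We construct closed sets $W=P_0\sub\dots\sub P_\ell$ and points $v_j\in P_j\setminus P_{j-1}$ moved by $g$, where $P_j$ is obtained from $P_{j-1}$ by attaching a pendant $R$-edge $e_j$ at $v_{j-1}$.

Given $P_{j-1}$, let $W'=\cl(P_{j-1}\cup\{gv_{j-1}\})$. By \ref{K3} and genericity, there is a closed set $W'\cup e_j$ obtained from $W'$ by attaching a pendant $R$-edge $e_j$ at $v_{j-1}$. By (Tr), the set $P_j=P_{j-1}\cup e_j$ is closed. If $g$ fixed all new vertices of $e_j$, then $ge_j$ would be a second edge of $W'\cup e_j$ through them. So $g$ moves one of these vertices, which we call $v_j$.

We claim that $u=v_\ell$ is free over $W$. As $\ell\geq2$, no edge of $W\cup\{u\}$ contains $u$. Let $W\cup\{u\}\subsetneq Y\sub P_\ell$. If $Y=P_\ell$, then $\delta(Y/W\cup\{u\})=\ell(r_R-1-\alpha_R)-1>0$. Otherwise some $e_j$ is not contained in $Y$. With that edge deleted, $P_\ell$ can be built from $W\cup\{u\}$ by adding pendant edges and isolated vertices. So $\delta(Y/W\cup\{u\})>0$ by Lemma \ref{l: pendant}.
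\end{proof}

\begin{lem}\label{l: moved set}
For every closed $D$ and every $m\geq1$, there is a set $U$ of size $m$ such that $U\cap gU=\emp$ and each of $U$, $gU$ is free over $D$.
\end{lem}
\begin{proof}
Using Lemma \ref{l: moved point}, choose $u_1,\dots,u_m$ in turn, with $u_j$ moved by $g$ and free over the closure of
\[
D\cup g^{-1}D\cup\{u_i,\ gu_i,\ g^{-1}u_i: i<j\}.
\]
Then $U=\{u_1,\dots,u_m\}$ is disjoint from $gU$. By induction on $j$, it is free over $\cl(D\cup g^{-1}D)$, and hence over both $D$ and $g^{-1}D$.
\end{proof}

We have no control over how $U$ and $gU$ are related: each could be almost algebraic over the other. Property \ref{Cc} of Proposition \ref{p: constants} is what allows for this in the following proof.

\begin{prop}\label{p: approx}
Let $A\sub B$ be closed, let $D\supseteq A\cup gA$ be finite and let $\eps>0$. Then there is a copy $B'$ of $B$ over $A$ such that
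\[
B'\ind_A D,\qquad gB'\ind_{gA}D,\qquad d(gB'/DB')>\delta(B/A)-\eps.
\]
\end{prop}
\begin{proof}
We may assume that $D$ is closed. Put $\beta=\delta(B/A)$. We first treat the case $B=\cl(A\cup\{x\})$ with $x\notin A$. Take $\eta$, $C$ and $U$ from Proposition \ref{p: constants}.

\smallskip\noindent\emph{Interpreting the constants.}
Identify $U$ with a subset of $M$ of the same size given by Lemma \ref{l: moved set}. By \ref{Ca}, this identifies the substructure $AU$ of $C$ with a closed subset of $M$. Let $W=\cl(D\cup U\cup gU)$. By genericity and (Ex), we can embed $C$ in $M$ over $AU$, with closed image, so that $C\ind_{AU}W\cup g^{-1}W$. Let $B'$ be the image of $B$. It is closed, so it is a copy of $B$ over $A$. We have
\begin{equation}\label{eq: over W}
C\ind_{AU}W,\qquad gC\ind_{g(AU)}W.
\end{equation}
As $U$ and $gU$ are free over $D$, we have $U\ind_AD$ and $gU\ind_{gA}D$. So (Tr) gives $B'\ind_AD$ and $gB'\ind_{gA}D$.

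\smallskip\noindent\emph{Disjointness in the expansion.}
Let $C^\circ=C\setminus AU$. By \eqref{eq: over W}, both $C^\circ$ and $gC^\circ$ are disjoint from $W$, the set $WC$ is closed, and $\delta(gC^\circ/W)=\delta(C/AU)\leq\eta$.

By \ref{Ca}, some edge of $C$ meets both $C^\circ$ and $U$. Its image meets both $gC^\circ$ and $gU$. But an edge of $WC$ that meets $C^\circ$ lies in $C$, and $C$ is disjoint from $gU$. Hence $gC^\circ\not\sub C^\circ$.

Let $Z=C^\circ\cap gC^\circ$. An edge of $WZ$ that meets $Z$ lies in both $C$ and $gC$, so its vertices in $W$ belong to $AU\cap g(AU)\sub A$. Thus $\delta(Z/W)=\delta(Z/A)$. Since $WC$ is closed and does not contain $gC^\circ$, submodularity gives
\[
0<\delta(gC^\circ/WC)\leq\delta(gC^\circ/WZ)=\delta(gC^\circ/W)-\delta(Z/W)\leq\eta-\delta(Z/A).
\]
By \ref{Cb}, this forces $Z=\emp$.

\smallskip\noindent\emph{Forgetting the constants.}
Let $F=W\cup C\cup gC$ and $Y=\cl(D\cup B'\cup gB')$. For $X\sub F$, let $\delta_0(X)$ be the predimension of $X$ computed using only those edges that lie in $WC$ or in $W\cup gC$. The edges ignored in $Y\cap F$ are among those ignored in $F$, so
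\[
\delta(Y\cap F)-\delta(F)\geq\delta_0(Y\cap F)-\delta_0(F).
\]
The set $Y\cup F$ properly contains the closed set $WC$, and $Z=\emp$. Hence
\[
\delta(Y\cup F)>\delta(WC)=\delta_0(F)-\delta(gC^\circ/W)\geq\delta_0(F)-\eta.
\]
Combining these two inequalities with submodularity, we obtain
\begin{equation}\label{eq: error}
\delta(Y)\geq\delta(Y\cap F)+\delta(Y\cup F)-\delta(F)>\delta_0(Y\cap F)-\eta.
\end{equation}

Let $m=|Y\cap U|$ and $m'=|Y\cap gU|$. Both $Y\cap U$ and $Y\cap gU$ are free over $D$, so $\delta(Y\cap W)\geq\delta(D)+\max(m,m')$. Using \eqref{eq: over W}, and then \ref{Cc} for both $C$ and $gC$, we get
\begin{align*}
\delta_0(Y\cap F)&=\delta(Y\cap W)+\delta(Y\cap C/Y\cap AU)+\delta(Y\cap gC/Y\cap g(AU))\\
&\geq\delta(D)+\max(m,m')+\bigl(\beta-\tfrac m2\bigr)+\bigl(\beta-\tfrac{m'}2\bigr)\\
&\geq\delta(D)+2\beta.
\end{align*}
Since $d(DB')=\delta(D)+\beta$, inequality \eqref{eq: error} now gives $d(gB'/DB')>\beta-\eta$. If $\eta\leq\eps$ we are done. Otherwise $\Lambda=\eta\Z$ by \ref{Cd}, and so $d(gB'/DB')\geq\beta$.

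\smallskip\noindent\emph{The general case.}
We use induction on $|B\setminus A|$, the case $B=A$ being trivial. Take $x\in B\setminus A$ and let $B_1=\cl(A\cup\{x\})$. After replacing $B$ by a copy over $A$, we may assume that $B_1$ itself satisfies the conclusion for $A\sub B_1$, $D$ and $\eps/2$. Apply the induction hypothesis to $B_1\sub B$, with $D'=D\cup B_1\cup gB_1$ and $\eps/2$, to obtain $B'$. The two independence statements follow by (Tr). Also $B'\ind_{DB_1}gB_1$, so (Dim) gives
\begin{align*}
d(gB'/DB')&=d(gB_1/DB')+d(gB'/D'B')\\
&=d(gB_1/DB_1)+d(gB'/D'B')>\delta(B_1/A)+\delta(B/B_1)-\eps.\qedhere
\end{align*}
\end{proof}

\section{Step 3: removing the error}\label{s: step3}

The next lemma says that two small dependencies, joined freely along their common part, leave no dependence at all between the two ends.

\begin{lem}\label{l: two steps}
Let $E\subsetneq E'$ be closed, and let $\gamma$ be the least value of $\delta(Z/E)$ for $E\subsetneq Z\sub E'$. Let $P$ and $Q$ be such that $EP$ and $EQ$ are closed. Suppose that $P\ind_{E'}Q$ and
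\[
d(P/E')>\delta(P/E)-\tfrac\gamma2,\qquad d(Q/E')>\delta(Q/E)-\tfrac\gamma2.
\]
Then $P\ind_EQ$.
\end{lem}
\begin{proof}
Let $Y=\cl(EPQ)$ and $\sigma=\delta(P/E)+\delta(Q/E)$. By submodularity of $d$ we have $\delta(Y)\leq\delta(E)+\sigma$. Put
\[
Y_1=Y\cap\cl(E'P),\qquad Y_2=Y\cap\cl(E'Q),\qquad Z=Y\cap E'.
\]
As $P\ind_{E'}Q$, the set $\cl(E'P)\cup\cl(E'Q)$ is closed and so contains $Y$. Hence $Y$ is the free amalgam of $Y_1$ and $Y_2$ over the closed set $Z$, and
\[
\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Z).
\]
We have $\delta(Y_1)\geq d(ZP)\geq\delta(Z)+d(P/E')$, and similarly for $Y_2$. Therefore $\delta(Y)>\delta(Z)+\sigma-\gamma$. If $Z\neq E$, this contradicts the upper bound on $\delta(Y)$. So $Z=E$, and the upper bound reads $\delta(Y_1/E)+\delta(Y_2/E)\leq\sigma$. As $EP\sub Y_1$ and $EQ\sub Y_2$ are closed, we must have $Y_1=EP$ and $Y_2=EQ$. This is the required independence.
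\end{proof}

The back-and-forth below follows the commutator constructions of \cite[Lemma 5.1]{TZ13} and \cite[Section 3]{BSWY26}. Proposition \ref{p: approx} takes the place of disjointness, and Lemma \ref{l: two steps} takes the place of freeness.

\begin{prop}\label{p: commutator}
Let $g\in G\setminus\{\id\}$ and let $A_0$ be closed. Then there is $h\in G_{(A_0)}$ such that $[g,h]$ lies in $G_{(A_0)}$ and moves maximally over $A_0$.
\end{prop}
\begin{proof}
We build $h$ as the union of a chain of isomorphisms between closed sets, starting with the identity on $\cl(A_0\cup gA_0)$. This ensures that $f=[g,h]$ fixes $A_0$ pointwise. By Fact \ref{f: basic}(iv), at any stage we can put a given point into the domain and the range. There are only countably many pairs of closed sets $A\subsetneq B$ containing $A_0$. So it suffices to show how to extend the current map in order to deal with one such pair.

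Extend the current map to some $\tilde h\in G$. Let $E$ be a closed set containing the current domain and $A\cup gA\cup g^{\tilde h}A$, and define $h$ on $E$ to agree with $\tilde h$. Then $hE\supseteq hA\cup ghA$. Let $\beta=\delta(B/A)$, and let $\gamma>0$ be the least value of $\delta(Z/A)$ for $A\subsetneq Z\sub B$. By Proposition \ref{p: approx} there are a copy $B_0$ of $B$ over $A$ and a copy $B_1$ of $\tilde hB$ over $hA$ such that
\begin{align*}
B_0&\ind_AE, & gB_0&\ind_{gA}E, & d(gB_0/EB_0)&>\beta-\tfrac\gamma2,\\
B_1&\ind_{hA}hE, & gB_1&\ind_{ghA}hE, & d(gB_1/hE\cup B_1)&>\beta-\tfrac\gamma2.
\end{align*}
The sets $E'=EB_0$ and $hE\cup B_1$ are closed free amalgams, so $h$ extends to an isomorphism between them with $hB_0=B_1$. Put $P=gB_0$. By (Ex), we can now extend $h^{-1}$ to $\cl(hE'\cup gB_1)$ in such a way that $Q=h^{-1}gB_1$ satisfies $P\ind_{E'}Q$.

However $h$ is completed, we have $Q=g^hB_0$ and
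\[
Q\ind_{g^hA}E,\qquad d(Q/E')>\beta-\tfrac\gamma2.
\]
Thus $EP$ and $EQ$ are closed, with $\delta(P/E)=\delta(Q/E)=\beta$. As $E'$ is the free amalgam of $E$ and $B_0$ over $A$, the number $\gamma$ is the one in Lemma \ref{l: two steps}. That lemma gives $P\ind_EQ$, and then (Tr) gives $P\ind_{gA}Q$ and $P\ind_{g^hA}Q$. Applying $g^{-1}$, we obtain $B_0\ind_AfB_0$ and $B_0\ind_{fA}fB_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t: A}, \ref{t: B} and \ref{t: C}]
Let $g\neq\id$ and let $A$ be closed. By Proposition \ref{p: commutator}, there is $h\in G_{(A)}$ such that $g^{-1}g^h$ lies in $G_{(A)}$ and moves maximally over $A$. By Proposition \ref{p: TZ}, each element of $G_{(A)}$ is a product of $8$ conjugates of $g^{-1}g^h$ by elements of $G_{(A)}$. This is Theorem \ref{t: C}\ref{C1}, and part \ref{C2} follows at once.

In part \ref{C3}, the kernel of $\pi$ is $G_{(A)}$. By \ref{C2} it is contained in every non-trivial normal subgroup of $H$, so the correspondence theorem applies.

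The empty set is closed by \ref{K1}, and taking $A=\emp$ gives Theorem \ref{t: A}. Theorem \ref{t: B} follows by Example \ref{e: examples}.
\end{proof}

\section{Further questions}\label{s: qns}

Our independence relation is symmetric. Adding a generic linear order to $M$ destroys the symmetry, and Step 3 would then have to control the order as well, as in \cite{Li21}.

\begin{qn}
Does the generic linear order expansion of Hrushovski's pseudoplane have a simple automorphism group?
\end{qn}

Lemma \ref{l: two steps} relies on the additivity of $\delta$ on all subsets of a free amalgam. We do not know what should replace this in an arbitrary stable structure.

\begin{qn}
Let $M$ be a countable stable $\omega$-categorical structure in which algebraic closures of finite sets are stationary bases. Suppose that, for every finite $A$, each non-trivial automorphism moves infinitely many realisations of each non-algebraic type over $A$. Must the pointwise stabiliser of the algebraic closure of $\emp$ be simple?
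\end{qn}

Finally, the number $16$ comes from a general argument, and we have made no attempt to lower it.

\begin{qn}
What is the least number of conjugates that suffices in Theorem \ref{t: A}? Does it depend on the weights?
\end{qn}

\begin{thebibliography}{BSWY26}

\bibitem[BS96]{BS96} J.~T. Baldwin and N. Shi. Stable generic structures. \emph{Ann. Pure Appl. Logic} 79 (1996), 1--35.

\bibitem[BS97]{BS97} J.~T. Baldwin and S. Shelah. Randomness and semigenericity. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1359--1376.

\bibitem[BSWY26]{BSWY26} T. Bernert, R. Sullivan, J. Winkel and S. Yang. Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers. arXiv:2603.27890, 2026.

\bibitem[EGT16]{EGT16} D.~M. Evans, Z. Ghadernezhad and K. Tent. Simplicity of the automorphism groups of some Hrushovski constructions. \emph{Ann. Pure Appl. Logic} 167 (2016), 22--48.

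\bibitem[GT14]{GT14} Z. Ghadernezhad and K. Tent. New simple groups with a BN-pair. \emph{J. Algebra} 414 (2014), 72--81.

\bibitem[Hru88]{Hru88} E. Hrushovski. A stable $\aleph_0$-categorical pseudoplane. Unpublished notes, 1988.

\bibitem[Kec95]{Kec95} A.~S. Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem[Kik18]{Kik18} H. Kikyo. Model completeness of generic graphs in rational cases. \emph{Arch. Math. Logic} 57 (2018), 769--794.

\bibitem[KO]{KO} H. Kikyo and S. Okabe. On automorphism groups of Hrushovski's pseudoplanes in rational cases. \emph{RIMS K\^oky\^uroku}.

\bibitem[Las92]{Las92} D. Lascar. Les automorphismes d'un ensemble fortement minimal. \emph{J. Symbolic Logic} 57 (1992), 238--251.

\bibitem[Las07]{Las07} M.~C. Laskowski. A simpler axiomatization of the Shelah--Spencer almost sure theories. \emph{Israel J. Math.} 161 (2007), 157--186.

\bibitem[Li21]{Li21} Y. Li. \emph{Automorphism groups of homogeneous structures}. PhD thesis, Imperial College London, 2021.

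\bibitem[MT11]{MT11} D. Macpherson and K. Tent. Simplicity of some automorphism groups. \emph{J. Algebra} 342 (2011), 40--52.

\bibitem[SS88]{SS88} S. Shelah and J. Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.

\bibitem[Tru85]{Tru85} J.~K. Truss. The group of the countable universal graph. \emph{Math. Proc. Cambridge Philos. Soc.} 98 (1985), 213--245.

\bibitem[TZ13]{TZ13} K. Tent and M. Ziegler. On the isometry group of the Urysohn space. \emph{J. Lond. Math. Soc.} 87 (2013), 289--303.

\bibitem[Wag94]{Wag94} F.~O. Wagner. Relational structures and dimensions. In \emph{Automorphisms of first-order structures}, Oxford University Press, 1994, 153--180.

\end{thebibliography}

\end{document}
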